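\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\overline{\mathcal O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Equations for orbit closures of matrix pencils]{Equations for orbit closures of matrix pencils and of affine type $A$ quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine generators for the prime ideal of the orbit closure of any matrix pencil, regular or singular, and more generally of any representation of a quiver of extended Dynkin type $\widetilde A$, in every characteristic. They are minors of cascading matrices, together with divisibility conditions on the minors of a pencil. All these orbit closures turn out to be seminormal.
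\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field. A matrix pencil is a pair of $m\times n$ matrices over $K$, written $sA+tB$, and two pencils are equivalent if they lie in one orbit of $GL_m\times GL_n$. Kronecker classified the orbits in 1890. We ask for their equations: \emph{which polynomials in the entries of $A$ and $B$ vanish on all pencils equivalent to a given pencil $M$?}

These polynomials form a prime ideal $I_M$, in which Kronecker's invariants point to two kinds of elements.
\begin{enumerate}
\item[(a)] The minimal indices of a pencil are encoded in the ranks of the matrices
\[
\begin{bmatrix}A&B&&\\&\ddots&\ddots&\\&&A&B\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}B&&\\A&\ddots&\\&\ddots&B\\&&A\end{bmatrix}.
\]
We take the first with at most $n$ block rows and the second with at most $m$ block columns. Their minors of size exceeding the rank at $M$ lie in $I_M$.
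\item[(b)] On the orbit, each $j\times j$ minor of $sA+tB$ is divisible by the greatest common divisor of the $j\times j$ minors of $M$. This imposes linear equations on the coefficients of the minor.
\end{enumerate}
We prove that (a) and (b) generate $I_M$. Pencils are the representations of the Kronecker quiver, and we solve the same problem for every quiver whose underlying graph is a cycle.

The set-theoretic question was settled by Pokrzywa~\cite{Pok} for pencils and by Bongartz~\cite{Bon} for all extended Dynkin quivers: an orbit closure is cut out by rank conditions. The schemes given by such conditions are the subject of Riedtmann and Zwara~\cite{RZ}. For quivers of finite type $A$ they are reduced~\cite{LM,RZ,KR}, and the orbit closures are open pieces of Schubert varieties up to a smooth factor. Nothing of this kind is possible for a cycle, since Zwara~\cite{Zw} found a $3\times3$ pencil whose orbit closure is neither unibranch nor Cohen--Macaulay.

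For cycles, the ideal has been found in special families. Weyman~\cite{Wey} treated nilpotent conjugacy classes in characteristic zero, with equations going back to Tanisaki~\cite{Tan}. Muthiah, Weekes and Yacobi~\cite{MWY} treated the matrices with $A^e=0$ in any characteristic. Bobi\'nski~\cite{Bob} showed that closures of maximal orbits are complete intersections. Very recently, Alexandr, Grillo, Holleben, Mont\'ufar and Yu~\cite{AGHMY} found $I_M$ for complex diagonal pencils with at most three eigenvalues, padded by zero rows and columns. We are not aware of an earlier answer for arbitrary singular pencils.

For every representation $M$ of a quiver of type $\widetilde A$, we obtain
\begin{enumerate}
\item[(a)] a finite list of determinantal generators of $I_M$;
\item[(b)] an explicit square-free initial ideal of $I_M$, if the arrows alternate in direction, as they do for pencils;
\item[(c)] the seminormality of the orbit closure.
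\end{enumerate}

The method comes from the work of Conner, Micha{\l}ek, Schindler and Szendr\H oi~\cite{CMSS} on polynomials with a common root. They use cascading matrices of all lengths at once, read the diagonals of minors as walks, shorten the walks until they give square-free monomials, and show by a numerical comparison that no leading term is missing. For us the comparison is one of Hilbert functions. Sections~\ref{sec:limit} and~\ref{sec:lace} bound the Hilbert function of the orbit closure from below. Section~\ref{sec:main} supplies the leading terms and proves the main result, Theorem~\ref{thm:main}. Some of our walks repeat a variable and cannot be shortened, and these require a further family of determinants. Section~\ref{sec:final} deals with arbitrary orientations and with~(c).

We use standard facts on Gr\"obner bases and the classification of representations of a cycle~\cite{DF}. Beyond these, the proof of Theorem~\ref{thm:main} relies on the theorem of Bongartz and on a theorem of Knutson and Miller, both stated where they are needed.

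\section{Ranks and a flat limit}\label{sec:limit}

Until Section~\ref{sec:final}, the quiver has vertex set $\ZZ/2N$ with $N\ge1$. For each $b$ there is an arrow joining $b$ and $b+1$, directed from the even vertex to the odd one. Pencils are the case $N=1$. We index vertices and arrows periodically by $\ZZ$. Fix a dimension vector $(d_b)$, with total dimension $m>0$ at the odd vertices and $n>0$ at the even ones. Let $X_b$ be the generic matrix of the $b$th arrow, and let $R$ be the polynomial ring in the entries of these matrices. For a homogeneous ideal $I$, write $\HF(I)$ for the Hilbert function of $R/I$. Fix a representation $M$, with orbit closure $\OO_M$ and homogeneous prime ideal $I_M$.

Our basic object is the infinite cascading matrix
\[
\XX=(x_{ij})_{i,j\in\ZZ}=
\begin{bmatrix}\ddots&\ddots&&&\\&X_0&X_1&&\\&&X_2&X_3&\\&&&\ddots&\ddots\end{bmatrix},
\qquad x_{i+m,j+n}=x_{ij}.
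\]
Block rows are labelled by odd integers and block columns by even integers, and $X_b$ sits where the blocks $b$ and $b+1$ meet. A \emph{window} is an interval $W=[a,b]$ with $b\ge a-1$, and $X_W$ is the submatrix on the block rows and columns with labels in $W$. Put $W\langle k\rangle=[a,b+2Nk]$. We call $W$ \emph{pure} if $a\equiv b \pmod 2$, \emph{lower} if $a$ is even and $b$ is odd, and \emph{upper} otherwise. For a representation $L$, let $\rk_W(L)$ and $\nul_W(L)$ be the rank and the kernel dimension of the evaluated matrix $L_W$.

Set $x_{ij}(t)=\sum_q x_{i,j+qn}t^q$, so that
\begin{equation}\label{eq:shift}
x_{i+m,j}(t)=x_{i,j-n}(t)=t\,x_{ij}(t).
\end{equation}
Taking $i,j$ in the blocks $0,\dots,2N-1$ gives an $m\times n$ pencil $X(t)$, in which $t$ multiplies $X_{2N-1}$. For $N=1$ it is $X_0+tX_1$. Let $\iota(L)$ be the kernel dimension of $L(t)$ over $K(t)$. Let $\nul_{\lambda,k}(L)$ be the dimension of its kernel on $(K[t]/(t-\lambda)^k)^n$.

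The indecomposable representations are strings and bands~\cite{DF}. The \emph{string} $[p,q]$ has a basis vector at the vertex $c$ for each integer $p\le c\le q$, and the arrows join consecutive vectors. In a \emph{band}, $X_{2N-1}$ is an invertible Jordan block and the other matrices are identities.

\begin{lemma}\label{lem:bongartz}
Let $L$ have dimension vector $(d_b)$. Suppose that $\nul_W(L)\ge\nul_W(M)$ for all windows $W$, and $\nul_{\lambda,k}(L)\ge\nul_{\lambda,k}(M)$ for all $\lambda\ne0$ and $k\ge1$. Then $L\in\OO_M$.
\end{lemma}
\begin{proof}
Bongartz~\cite{Bon} proved, for extended Dynkin quivers, that $L\in\OO_M$ if and only if $\dim\Hom(E,L)\ge\dim\Hom(E,M)$ for all indecomposable $E$. For simple projective $E$ this is an equality. Otherwise the maps $E_{b-1}\oplus E_{b+1}\to E_b$ with $b$ odd are onto, with kernels $F_b$. Let $Y$ be the representation with spaces $E_b^*$ for even $b$ and $F_b^*$ for odd $b$. Then $\Hom(E,L)$ is the kernel of the map
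\[\bigoplus_{b\text{ even}}L_b\otimes Y_b\longrightarrow\bigoplus_{b\text{ odd}}L_b\otimes Y_b\]
obtained by tensoring corresponding arrows. This map is additive in $Y$. It is some $L_W$ when $Y$ is a string, and it is $L(t)$ modulo some $(t-\lambda)^k$ when $Y$ is a band.
\end{proof}

Let $\rho=n-\iota(M)$ be the rank of $M(t)$. For $\lambda\ne0$ and $l\ge1$, let $s_{\lambda,l}$ count the nonzero invariant factors of $M(t)$ divisible by $(t-\lambda)^l$. The Smith form gives
\[\nul_{\lambda,k}(M)=k\iota(M)+s_{\lambda,1}+\dots+s_{\lambda,k}.\]
List the nonzero $s_{\lambda,l}$ as $s_1\ge s_2\ge\cdots$, write $\lambda_i$ for the number $\lambda$ belonging to $s_i$, and continue the list with zeros. Put $\theta(k)=k\rho-s_1-\dots-s_k\ge0$ and
\[
r(W)=\begin{cases}\min_{k\ge0}\bigl(\rk_{W\langle-k\rangle}(M)+\theta(k)\bigr)&\text{if $W$ is lower,}\\ \rk_W(M)&\text{otherwise.}\end{cases}
\]
The minimum runs over those $k$ for which $W\langle-k\rangle$ is a window. Let $Z$ be the set of representations $L$ with $\rk_W(L)\le r(W)$ for all $W$, and let $I(Z)$ be its radical ideal.

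\begin{prop}\label{prop:limit}
We have $\HF(I(Z))\le\HF(I_M)$.
\end{prop}

We will show that $Z$ lies in the limit of $\OO_M$ as the eigenvalues $\lambda_i$ tend to zero. This is close in spirit to the comparison of permissible and admissible alcoves in~\cite{KoR,HN}. The argument uses representations $T$ of the oriented cycle, with maps $\varphi_i\colon T_i\to T_{i+1}$ for $i\in\ZZ/N$. For integers $i\le j$, put $c_T(i,j)=\dim\ker(\varphi_{j-1}\cdots\varphi_i)$. A nilpotent $T$ is a direct sum of \emph{intervals} $[p,q]$, with bases $v_p\mapsto\dots\mapsto v_q\mapsto0$.

\begin{lemma}\label{lem:peel}
Let $T$ be nilpotent, with $c_T(i,i+N)\ge s$ for all $i$. Then $T$ has a subrepresentation $U$ such that
\[c_{T/U}(i,j)=\min\{c_T(i,j),\ c_T(i,j+N)-s\}\quad\text{for all } i\le j,\]
and $U$ is a degeneration of a sum of $s$ intervals with $N$ vertices each.
\end{lemma}
\begin{proof}
Decompose $T$ into intervals, and give $v_l\in[p,q]$ the age $l-p$. Order the basis vectors by age, breaking ties by a fixed order of the summands. The space $F_i=\ker(T_i\to T_{i+N})$ has one basis vector from each summand passing through the vertex $i$, namely its oldest vector at that vertex. Let $U_i$ be spanned by the $s$ oldest basis vectors of $F_i$.

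Let $v\in U_i$ be a basis vector with $\varphi_iv\ne0$. A basis vector of $F_{i+1}$ older than $\varphi_iv$ has a predecessor older than $v$, so its summand contributes to $F_i$ a vector older than $v$. There are fewer than $s$ such summands, and hence $\varphi_iv\in U_{i+1}$.

The image of $T_i\to T_j$ is spanned by the basis vectors of age at least $j-i$. It meets $F_j$ in dimension $c_T(i,j+N)-c_T(i,j)$. It therefore meets $U_j$ in dimension the minimum of this number and $s$, which gives the formula.

Finally, $U$ has dimension $s$ at each vertex and is a sum of intervals with at most $N$ vertices. Suppose a summand $[p,q]$ has fewer. It is not among the $s$ summands through the vertex $q+1$, so these cannot all pass through the vertex $p$. Hence there is a summand $[p',q']$ with $p<p'\le q+1\le q'<p+N$. In the exact sequence
\[0\to[p',q']\to[p,q']\oplus[p',q]\to[p,q]\to0,\]
where $[p',q]$ may be empty, the middle term degenerates to the sum of the ends. Replacing the ends by the middle increases the sum of the squared lengths. After finitely many such steps all summands have $N$ vertices.
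\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
For $\epsilon\ne0$, define $M^\epsilon$ by $M^\epsilon(t)=M(t/\epsilon)$. It has the same window ranks as $M$. Call $L$ a \emph{limit} if $(L,0)$ lies in the closure of $\bigcup_{\epsilon\ne0}\OO_{M^\epsilon}\times\{\epsilon\}$. Limits form a closed set, stable under base change. The lowest forms of elements of $I_M$, for the degree in the entries of $X_{2N-1}$, vanish at all limits. They span an ideal with the same Hilbert function as $I_M$. It thus suffices to show that each $L\in Z$ is a limit.

To a representation $T$ of the oriented cycle attach the representation $\widehat T$ with $X_{2i}=-\varphi_i$ and $X_{2i+1}=1$. Then $\nul_{[2i,2j-1]}(\widehat T)=c_T(i,j)$, and the pure and upper windows of $\widehat T$ have full rank. Over $K[t]$, the matrix $\widehat T(t)$ is equivalent to the sum of an identity matrix and $t-\mu$, where $\mu=\varphi_{N-1}\cdots\varphi_0$.

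Write $L=\widehat T\oplus L'$, where $T$ is nilpotent and $\widehat T$ collects the strings $[p,q]$ with $p$ odd and $q$ even. Let $W=[2i,2j-1]$. A band contributes nothing to $\nul_W$. A string contributes the number of its translates by $2N\ZZ$ that meet $W$ in a nonempty interval with two even ends. Since $\iota(L)$ counts the strings with two even ends, we get $\nul_{W\langle k\rangle}(L')=\nul_W(L')+k\iota(L)$. Put $h=\iota(L)-\iota(M)$ and $\gamma(i,j)=\nul_W(M)-\nul_W(L')$. The inequality $\rk_{W\langle k\rangle}(L)\le\rk_W(M)+\theta(k)$ now reads
\[c_T(i,j+kN)\ge\gamma(i,j)+(s_1-h)+\dots+(s_k-h).\]
The left side is bounded in $k$, so $h\ge0$.

Let $\sigma_1\ge\dots\ge\sigma_\ell$ be the positive numbers among the $s_l-h$. We construct $T^0=T$ and $T^l=T^{l-1}/U^l$ such that
\begin{equation}\label{eq:induct}
c_{T^l}(i,j+kN)\ge\gamma(i,j)+\sigma_{l+1}+\dots+\sigma_{l+k}\qquad(0\le k\le\ell-l).
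\end{equation}
Since $\gamma(i,i)=0$, this inequality allows us to apply Lemma~\ref{lem:peel} to $T^l$ with $s=\sigma_{l+1}$. The formula in the lemma then gives~\eqref{eq:induct} for $l+1$.

Thus $T$ is block triangular, with diagonal blocks $U^1,\dots,U^\ell,T^\ell$. We show that $\widehat T\oplus L'$ is a limit whatever the remaining blocks are. As limits form a closed set, we may assume that $U^l$ is a sum of $\sigma_l$ intervals with $N$ vertices. Each of these has one zero arrow, which we replace by $\epsilon\lambda_l$. This gives a family $T^\epsilon$ specializing to $T$. We check that $L^\epsilon=\widehat{T^\epsilon}\oplus L'$ and $M^\epsilon$ satisfy Lemma~\ref{lem:bongartz} for $\epsilon\ne0$.

Pure and upper windows have the same rank at $L^\epsilon$ as at $L$. For lower windows we have $c_{T^\epsilon}=c_{T^\ell}\ge\gamma$, because all maps in the deformed blocks are invertible. It remains to treat the eigenvalues. The operator $\mu$ of $T^\epsilon$ preserves a flag and acts on its $l$th quotient by $\epsilon\lambda_l$. If $\mu-\epsilon\lambda$ maps a step of the flag into the previous step, then taking the preimage of a subspace under this map raises the dimension by at least that of the quotient. So $\dim\ker(\mu-\epsilon\lambda)^k$ is at least the sum of any $k$ or fewer of the $\sigma_l$ with $\lambda_l=\lambda$. Therefore
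\[\nul_{\epsilon\lambda,k}(L^\epsilon)\ge k\iota(L)+\sum_{l=1}^k(s_{\lambda,l}-h)=\nul_{\epsilon\lambda,k}(M^\epsilon).\qedhere\]
\end{proof}

\section{Walks and lace diagrams}\label{sec:lace}

Let $S$ be a set of variables, and mark the positions of $\XX$ whose entry lies in $S$. A \emph{chain} is a sequence of marked positions that increases strictly in both coordinates. Let $\ch_S(W)$ be the largest length of a chain in $X_W$. Call $S$ \emph{admissible} if $\ch_S(W)\le r(W)$ for every window $W$. The admissible sets form a simplicial complex, and we let $\fa_M\subset R$ be its Stanley--Reisner ideal.

\begin{prop}\label{prop:lower}
We have $\HF(\fa_M)\le\HF(I(Z))$.
\end{prop}

In any matrix with marked positions, a \emph{walk} is a weakly increasing function $p$ from the rows to $\frac12\ZZ\cup\{-\infty\}$ that takes each integer value at most once, and such that $(i,p(i))$ is marked whenever $p(i)\in\ZZ$. These positions are \emph{visited} by $p$. They form a chain, and every chain arises in this way. If $p$ and $p'$ are walks, so are $\max(p,p')$ and $\min(p,p')$. The new pair visits the same positions as the old pair, counted with multiplicity.

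Let $A_c$ be $X_c$ for odd $c$ and $X_c^\top$ for even $c$, so that $A_c$ has size $d_c\times d_{c+1}$. Its \emph{corner} $(\alpha,\beta)$ consists of the rows $>\alpha$ and the columns $\le\beta$. Let $\ell_c(\alpha,\beta)$ be the largest length of a chain in this corner. Chains in $X_{c-1}$ and $X_c$ can be concatenated exactly when the first uses smaller indices at the vertex $c$ than the second. Hence, for $a<b$,
\begin{equation}\label{eq:cuts}
\ch_S([a,b])=\max\sum_{c=a}^{b-1}\ell_c(\alpha_c,\alpha_{c+1}),
\end{equation}
where the \emph{cuts} $\alpha_c\in\{0,\dots,d_c\}$ satisfy $\alpha_a=0$ and $\alpha_b=d_b$.

Taking the maximum and minimum of optimal walks for the two corners on the right gives
\[\ell_c(\alpha-1,\beta+1)+\ell_c(\alpha,\beta)\ge\ell_c(\alpha-1,\beta)+\ell_c(\alpha,\beta+1).\]
Moreover, $\ell_c$ vanishes on empty corners and grows by at most one when a row or column is added. So there is a partial permutation matrix $w_c$ with $\ell_c=\bar w_c$, where $\bar w_c(\alpha,\beta)$ counts the ones in the corner $(\alpha,\beta)$.

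A periodic sequence $w=(w_c)$ of partial permutation matrices is a \emph{lace diagram}, as in~\cite{AD,KMS}. We regard it as the representation with $A_c=w_c$. Define $\ch_w(W)$ by~\eqref{eq:cuts} with $\bar w_c$ in place of $\ell_c$. Write $w'\ge w$ if $\bar w'_c\ge\bar w_c$ for all $c$. The moves in the next proof are periodic versions of the transformations of lace diagrams used in~\cite{BFR,KKR}.

\begin{lemma}\label{lem:lace}
For every lace diagram $w$ there is a lace diagram $w'\ge w$ with $\rk_W(w')=\ch_w(W)$ for all windows $W$.
\end{lemma}
\begin{proof}
Fix a vertex $c$ and $1\le k<d_c$. The \emph{swap} of $k$ and $k+1$ at $c$ exchanges two columns of $u=w_{c-1}$ and two rows of $v=w_c$. It affects $\bar u(\alpha,\beta)$ only for $\beta=k$. The two matrices related by the swap, which may coincide, can be named $u^-\le u^+$, where
\begin{align*}
\bar u^+(\alpha,k)&=\min\{\bar u(\alpha,k-1)+1,\ \bar u(\alpha,k+1)\},\\
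\bar u^-(\alpha,k)&=\max\{\bar u(\alpha,k-1),\ \bar u(\alpha,k+1)-1\}.
\end{align*}
In particular, the maps $u\mapsto u^\pm$ preserve the order. The same holds for the matrices $v^-\le v^+$. Declare the diagrams containing $(u^-,v^-)$, $(u^+,v^-)$ and $(u^-,v^+)$, and agreeing elsewhere, to be equivalent. We record two invariants of the equivalence relation so generated.

The first is the function $\ch_w$. Indeed, $j\mapsto\bar u(\alpha,j)+\bar v(j,\beta)$ can have a strict local maximum at $k$ only if both summands are strictly concave there, whereas $\bar u^-$ and $\bar v^-$ are convex at $k$. So its maximum is the same for the three pairs.

The second is the set of isomorphism classes of diagrams $\ge w$. Indeed, if $(u',v')\ge(u^-,v^-)$, then $(u',v')$ or its swap is $\ge(u^+,v^-)$, and likewise for $(u^-,v^+)$. It therefore suffices to find a diagram equivalent to $w$ for which $\rk_W$ and $\ch(W)$ agree for all $W$.

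Define the length of a partial permutation matrix with ones at the positions $(\alpha_l,\beta_l)$ as
\[\sum_l(\alpha_l-\beta_l)-\#\{(l,l'):\alpha_l<\alpha_{l'},\ \beta_l<\beta_{l'}\}.\]
If $u^+\ne u^-$, then $u^+$ is longer by one, and similarly for $v$. Replace $w$ by an equivalent diagram of maximal total length. If $u\ne u^+$, then $(u,v)$ is equivalent to $(u^+,v^-)$. By maximality $v\ne v^-$, so this move is a swap and preserves the total length. Thus we may \emph{sort} any one vertex, that is, reach $u=u^+$ for all $k$, by swaps within the equivalence class.

Fix $a$. The ones of $w$ join the points $(c,k)$, with $c\ge a$ and $1\le k\le d_c$, into disjoint paths. Call a point \emph{busy} if it is the second, fourth, \dots\ point of its path, and let $n_c$ count the busy points at $c$. These numbers are unchanged by swaps. A path with $l$ points has rank $\lfloor l/2\rfloor$, so
\[\rk_{[a,b]}(w)=n_a+\dots+n_b.\]
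Put $f_a=0$ and $f_{c+1}(\beta)=\max_\alpha\bigl(f_c(\alpha)+\bar w_c(\alpha,\beta)\bigr)$, so that $\ch_w([a,b])=f_b(d_b)$. Sort the vertices $a+1,a+2,\dots$ in turn. We claim that just after $c$ is sorted, its busy points are $1,\dots,n_c$, and
\[f_c(\alpha)=n_a+\dots+n_{c-1}+\min\{\alpha,n_c\}.\]
This holds for $c=a$. Sorting $c+1$ acts only at vertices not congruent to $c$. So it changes neither the busy points at $c$ nor, by the argument for the first invariant, the function $f_c$. After sorting, the ones of $w_c$, read from the bottom row upwards, lie in the columns $1,2,\dots$. Hence $\bar w_c(\alpha,\beta)=\min\{\beta,e(\alpha)\}$, where $e(\alpha)$ counts the ones in rows $>\alpha$. The busy points at $c+1$ are the partners of the points $>n_c$, so they are $1,\dots,e(n_c)$. The maximum defining $f_{c+1}(\beta)$ is attained at $\alpha=n_c$. This proves the claim, whose case $c=b$ gives $\ch_w([a,b])=\rk_{[a,b]}(w)$.
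\end{proof}

For a partial permutation matrix $v$, let $Y_v$ be the closure of its orbit under left and right multiplication by invertible upper triangular matrices. Knutson and Miller proved the following, up to reversing the rows. For a term order selecting the diagonal of every minor, the minors of size $\bar v(\alpha,\beta)+1$ in the corners $(\alpha,\beta)$ form a Gr\"obner basis of the prime ideal of $Y_v$. See~\cite[Theorem B]{KM} and~\cite[Chapters 15 and 16]{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We adapt the degeneration of~\cite{KMS,KKR}. Let $\Lambda_c=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^{d_c})$, and let $Z'$ be the limit of $Z$ under the scaling $A_c\mapsto\Lambda_cA_c\Lambda_{c+1}^{-1}$ as $\epsilon\to0$. The corresponding ideal $I'$ of initial forms of $I(Z)$ vanishes on $Z'$, and $\HF(I')=\HF(I(Z))$.

Let $S$ be admissible, let $w$ be its lace diagram, and take $w'$ from Lemma~\ref{lem:lace}. Let $\widetilde w$ arise from $w'$ by replacing the ones with arbitrary nonzero scalars. This does not change window ranks, so $\widetilde w\in Z$. Given upper unitriangular matrices $P_c$ and $P'_c$, put
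\[g_c=\Lambda_c^{-1}P'_c\Lambda_c+(\Lambda_c^{-1}P_c\Lambda_c)^\top-1.\]
As $\epsilon\to0$ we have $g_c\to1$, $\Lambda_cg_c\Lambda_c^{-1}\to P'_c$ and $\Lambda_cg_c^\top\Lambda_c^{-1}\to P_c$. For general $\epsilon$ the substitution $A_c\mapsto g_c^\top A_cg_{c+1}$ is a base change, so the matrices $g_c^\top\Lambda_c^{-1}\widetilde w_c\Lambda_{c+1}g_{c+1}$ define a point of $Z$. After the scaling they tend to $P_c\widetilde w_cP'_{c+1}$. Hence $Z'$ contains $\prod_cY_{w'_c}$.

Fix a term order selecting the diagonals of the minors of each $A_c$. The initial ideal of this product is generated by products along diagonals of length $\bar w'_c(\alpha,\beta)+1>\ell_c(\alpha,\beta)$ in the corners $(\alpha,\beta)$. None of these has all its variables in $S$. So no monomial with admissible support is a leading term of $I'$.
\end{proof}

\section{Determinantal equations and the main theorem}\label{sec:main}

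The \emph{type} $e$ of a minor of $X(t)$ records how many rows or columns it takes from each block. Let $D_e\in K[t]$ be the greatest common divisor of the minors of $M(t)$ of type $e$, and let $\delta_e$ be their largest degree. If they all vanish, put $D_e=0$ and $\delta_e=-1$. Base change replaces a minor by a linear combination of minors of the same type, so $D_e$ and $\delta_e$ depend only on the orbit. So do the window ranks. The polynomials in the next statement therefore lie in $I_M$.

\begin{theorem}\label{thm:main}
The prime ideal $I_M$ is generated by
\begin{enumerate}
\item the minors of size $\rk_W(M)+1$ of $X_W$, for the pure windows $W=[a,b]$ with $0\le a<2N$ and $b-a<2N(d_a+1)$;
\item for each minor $\Delta(t)$ of $X(t)$, of type $e$ say, its coefficients in degrees greater than $\delta_e$ and, if $D_e\ne0$, the coefficients of its remainder modulo $D_e$.
\end{enumerate}
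Moreover, there is a term order, independent of $M$, for which $\lt I_M=\fa_M$.
\end{theorem}

\begin{remark}
For $N=1$ these are the equations (a) and (b) of the Introduction. Rank conditions alone would not suffice. If $M$ consists of a nonzero nilpotent $2\times2$ matrix and the identity, then the only quadric given by the conditions of Lemma~\ref{lem:bongartz} is $\det A$, while $I_M$ also contains the middle coefficient of $\det(sA+tB)$.
\end{remark}

Let $J$ be the ideal generated by (1) and (2). Give the variable $x_{ij}$ the \emph{cost}
\[\omega(i,j)=(ni-mj)^2,\]
which does not depend on the position representing it. The cost of a monomial is the sum of the costs of its factors. We order monomials first by total degree. Within a degree we prefer smaller degree in the entries of $X_{2N-1}$, then smaller cost, and we break the remaining ties lexicographically.

Let $J_0$ be the ideal of lowest forms of $J$ for the degree in $X_{2N-1}$. It is bihomogeneous, and $\lt J_0=\lt J$. So if an element of $J_0$ has a unique cheapest monomial, that monomial lies in $\lt J$. The minors (1) are bihomogeneous and lie in $J_0$. The coefficient of $t^q$ in $\Delta(t)$ has degree $q$ in $X_{2N-1}$, so the lowest forms of (2) show that
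\begin{equation}\label{eq:range}
\text{modulo $J_0$, a minor of type $e$ involves only powers $t^q$ with $\deg D_e\le q\le\delta_e$.}
\end{equation}
When $D_e=0$, this means that the minor vanishes modulo $J_0$.

We first construct further elements of $J_0$. They are related to the shuffle equations of Kreiman, Lakshmibai, Magyar and Weyman, as presented in~\cite{MWY}. Let $W$ be a lower window, with rows $i_0<i\le i_1$ and columns $j_0<j\le j_1$. Every variable of $\XX$ in the \emph{quadrant} $\{i>i_0,\ j\le j_1\}$ lies inside $X_W$. Let $\tau$ be the square matrix indexed by the rows of $X_W$, with ones at the positions $(i,i+m)$ and zeros elsewhere. Put $g=1+z_1\tau+\dots+z_h\tau^h$, where $\tau^h=0$ and the $z_\nu$ are new variables.

\begin{lemma}\label{lem:poles}
Modulo $J_0$, each $d\times d$ minor of $g^{-1}X_W$ has total degree at most $r(W)-d$ in the $z_\nu$.
\end{lemma}
\begin{proof}
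Consider the matrix $Y=(t^{-1}x_{ij}(t))$ on the quadrant. Its polar part has entries $\sum_{q\ge0}x_{i+qm,j}t^{-q-1}$, so it is $(t-\tau)^{-1}X_W$ padded with zeros. Adding a polynomial matrix does not change the largest pole order at $t=0$ among all minors of a matrix, by the expansion of the determinant of a sum.

Each column of $\tau M_W$ is zero or a column of $M_W$. So $\tau$ restricts to a nilpotent operator $\tau'$ on the image of $M_W$, and $(t-\tau)^{-1}M_W$ is obtained from $(t-\tau')^{-1}$ by multiplying with constant matrices. The minors of $(t-\tau')^{-1}$ are polynomials divided by $\det(t-\tau')$. Hence all minors of $Y(M)$ on the quadrant have pole order at most $\rk_W(M)$. This applies to every lower window, including the empty ones.

Now take a nonzero $l\times l$ minor of $Y$ on the quadrant. By~\eqref{eq:shift} it equals $\pm t^\kappa\Delta(t)$ for a minor $\Delta$ of $X(t)$, of type $e$ say. Suppose $D_e\ne0$. Permuting rows and columns periodically within their blocks, we find a minor of $Y(M)$ of order $\kappa+\ord_0D_e$ at zero. Moving its columns $kn$ steps to the left multiplies it by $t^{kl}$ and places it in the quadrant of $W\langle-k\rangle$. Thus
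\[\kappa+kl+\ord_0D_e\ge-\rk_{W\langle-k\rangle}(M).\]
Also, $D_e$ is divisible by the product of the first $l$ invariant factors of $M(t)$. The number of nonzero roots of this product, with multiplicity, is
\[\sum_i\max\{s_i-\rho+l,0\}\ge kl-\theta(k).\]
It follows that $\kappa+\deg D_e\ge-r(W)$. By~\eqref{eq:range}, all minors of $Y$, and hence of $(t-\tau)^{-1}X_W$, have pole order at most $r(W)$ modulo $J_0$.

Setting $y=1/t$, we see that the $d\times d$ minors of $(1-y\tau)^{-1}X_W$ have degree at most $r(W)-d$ in $y$ modulo $J_0$. Substitute $g=\prod_{\nu=1}^h(1-y_\nu\tau)$. By the Cauchy--Binet formula, the minors of $g^{-1}X_W$ satisfy the same bound in $y_1$. Over any coefficient ring, the total degree of a polynomial in the elementary symmetric functions equals its degree in $y_1$.
\end{proof}

To find cheapest monomials we use a dual potential, as in the assignment problem. For a walk $p$ in $\XX$, the translate $p_\nu(i)=p(i+\nu m)-\nu n$ is again a walk.

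\begin{lemma}\label{lem:potential}
Let $p$ be a walk that is finite on the rows $i>i_0$, where $i_0=-\infty$ is allowed. There is a function $\Phi$ on these rows with the following properties.
\begin{enumerate}
\item[(a)] If $p$ visits $(k,j)$, then $\omega(i,j)-\Phi(i)$ attains its minimum only at $i=k$.
\item[(b)] For $\nu\ge1$, put $\Phi_\nu(i)=\Phi(i+\nu m)-\Phi(i)$ and $\eta_\nu=p_\nu-p$. Then
\[\Phi_\nu(i+1)-\Phi_\nu(i)=-mn\bigl(\eta_\nu(i)+\eta_\nu(i+1)\bigr).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\Phi$ with $\Phi(i+1)-\Phi(i)=n^2(2i+1)-mn\bigl(p(i)+p(i+1)\bigr)$. Then (b) follows by substitution. The increment of the function in (a) from $i$ to $i+1$ is $mn\bigl(2j-p(i)-p(i+1)\bigr)$ with the opposite sign. It is negative for $i<k$ and positive for $i\ge k$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\fa_M\subset\lt J$.
\end{prop}
\begin{proof}
Suppose that $\ch_S(W)>r(W)$. We produce an element of $J_0$ whose unique cheapest monomial is a product of distinct variables of $S$.

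\emph{Pure windows.} We begin with the inequality
\begin{equation}\label{eq:slope}
\rk_W(M)\ge\rk_{W\langle-1\rangle}(M)+\rho,
\end{equation}
valid when $W\langle-1\rangle$ is a pure window. Let both ends of $W$ be odd. Extension by zero turns kernel vectors of $M_W$ into kernel vectors of the infinite matrix, that is, of $M(t)$ over $K[t^{\pm1}]$. Those whose last $n$ coordinates vanish form the kernel of $M_{W\langle-1\rangle}$. Vectors whose last $n$ coordinates are independent over $K$ are independent over $K[t^{\pm1}]$, as one sees from the extreme power of $t$ in a relation. So the two kernel dimensions differ by at most $n-\rho$, which is~\eqref{eq:slope}. For even ends, transpose.

Now let $W=[a,b]$ be a shortest pure window with $\ch_S(W)>r(W)$, and take a chain of length $r(W)+1$ in it. Suppose first that the chain repeats no variable and that $b-a<2N(d_a+1)$. Then it is the diagonal of one of the minors (1). By the rearrangement inequality, this diagonal is the unique cheapest term.

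Otherwise, either two positions of the chain differ by $\nu(m,n)$ for some $\nu\ge1$, or two of its cuts $\alpha_a,\alpha_{a+2N},\dots,\alpha_{a+2N(d_a+1)}$ agree, at distance $2N\nu$. Consider the piece of the chain between these two places, including just one of the two positions in the first case. Its translates by multiples of $\nu(m,n)$ form an infinite chain. Deleting the piece and translating the tail back gives a chain in $W\langle-\nu\rangle$. By~\eqref{eq:slope} and the choice of $W$, the piece has more than $\nu\rho$ positions.

Represent the infinite chain by a walk $p$ with $p_\nu=p$. Sort the values of $p_0,\dots,p_{\nu-1}$ in each row, by repeatedly taking maxima and minima. The resulting $\nu$ walks are invariant under translation by $(m,n)$. Together they make more than $\nu\rho$ visits in $m$ consecutive rows, so one of them makes more than $\rho$. The positions it visits there carry distinct variables.

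Consider $\det(x_{ij}(t))$ on the rows and columns of these positions. Its size exceeds $\rho$, so its coefficients lie in $J_0$. The terms of the coefficient of $t^0$ have the form $\pm\prod_ix_{i-q_im,\pi(i)}$, where $\pi$ matches rows with columns and $\sum q_i=0$. Apply Lemma~\ref{lem:potential} to our invariant walk. Then $\Phi_1$ is constant, so $\sum_i\Phi(i-q_im)$ is the same for all terms. By part (a), the product over the visited positions is the unique cheapest term.

\emph{Lower windows.} Keep the notation of Lemma~\ref{lem:poles}. Chains in $X_W$ are given by the walks with $p(i)=-\infty$ for $i\le i_0$ and $p\le j_1+\frac12$. Call such a walk optimal if it visits $\ell=\ch_S(W)$ positions. The maximum of two optimal walks is optimal. Without changing its visits, we can raise a walk to be at least $j_0+\frac12$ for $i>i_0$ and equal to $j_1+\frac12$ for $i>i_1$. So there is a largest optimal walk $p$, and it is finite for $i>i_0$. Its translate $p_\nu$ is the largest optimal walk for the translated window.

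We claim that the sign of $\eta_\nu=p_\nu-p$ is weakly decreasing on the rows $i>i_0$. Suppose $\eta_\nu(k)\ge0$. On the rows $i\le k$, replace $p$ by $\min(p,p_\nu)$ and $p_\nu$ by $\max(p,p_\nu)$. We obtain walks for the same two windows with the same total number of visits, so both are optimal. As $p_\nu$ was largest, $\eta_\nu\ge0$ on these rows. If $\eta_\nu(k)\le0$, replace $p$ by the maximum and $p_\nu$ by the minimum on the rows $i\ge k$. In the same way we get $\eta_\nu\le0$ there. This proves the claim. By Lemma~\ref{lem:potential}(b),
\begin{equation}\label{eq:tight}
\text{if $\eta_\nu$ has a zero, then its zeros are exactly the points where $\Phi_\nu$ is minimal.}
\end{equation}

Suppose that $p$ visits $d$ distinct variables. Let $E$ be the set of rows of their first occurrences. Let $E^*$ and $F$ be the sets of rows and of columns of their last occurrences. For each pair of consecutive occurrences of one variable, at distance $\nu(m,n)$, take a factor $z_\nu$, and let $\zeta$ be the product of these factors. Its degree is $\ell-d>r(W)-d$. By Lemma~\ref{lem:poles}, the coefficient $f$ of $\zeta$ in the minor $\det(g^{-1}X_W)_{E,F}$ lies in $J_0$.

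Write a bar for the complement in the set of rows of $X_W$. Since $\det g=1$, the formulas of Cauchy--Binet and Jacobi give
\[\det(g^{-1}X_W)_{E,F}=\sum_{E'}\pm\det g_{\overline{E'},\overline E}\,\det(X_W)_{E',F}.\]
A term of $f$ is thus a monomial $\pm\prod_{j\in F}x_{k_j,j}$ with row set $E'=\{k_j\}$, together with a bijection $\psi\colon\overline{E'}\to\overline E$. This bijection moves one row forward by $\nu m$ for each factor $z_\nu$ of $\zeta$, and fixes the other rows. The cost of the term is
\[\sum_{j\in F}\bigl(\omega(k_j,j)-\Phi(k_j)\bigr)+\sum_{i\in\overline{E'}}\bigl(\Phi(\psi(i))-\Phi(i)\bigr)+\sum_{i\in E}\Phi(i).\]

One term is obtained by taking the last occurrences as the positions $(k_j,j)$, and letting $\psi$ send the row of every other occurrence to the row of the next occurrence of the same variable. By Lemma~\ref{lem:potential}(a) and~\eqref{eq:tight}, this term minimizes each summand of the first two sums. Any term of equal cost must therefore use the last occurrences, so that $E'=E^*$, and can move a row $i$ by $\nu m$ only if $\eta_\nu(i)=0$.

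We show that this determines $\psi$. A moved row outside $E$ is the image of an earlier moved row, so every moved row is reached from $E$ by iterating $\psi$. A move with $\eta_\nu(i)=0$ takes the row of an occurrence to the row of a later occurrence of the same variable. Hence every moved row belongs to an occurrence other than a last one. There are $\ell-d$ such rows, and $\ell-d$ rows are moved, so all of them are moved. By injectivity, each goes to the next occurrence. The product of the $d$ distinct variables is therefore the unique cheapest monomial of $f$, with coefficient $\pm1$.

\emph{Upper windows.} Reverse the order of all rows and columns of $\XX$. This preserves chains and costs, turns upper windows into lower ones, and replaces $t$ by $t^{-1}$. The proof of Lemma~\ref{lem:poles} applies with $k=0$, using the bound $q\le\delta_e$ in~\eqref{eq:range}: a minor $\pm t^\kappa\Delta(t^{-1})$ has order at least $\kappa-\delta_e\ge-\rk_W(M)$ modulo $J_0$. The argument for lower windows then applies unchanged.
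\end{proof}

The three propositions combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:limit}, and the inclusion $J\subset I_M$,
\[\HF(J)\le\HF(\fa_M)\le\HF(I(Z))\le\HF(I_M)\le\HF(J).\]
Equality holds throughout, so $J=I_M$ and $\lt I_M=\fa_M$.
\end{proof}

\section{Final remarks}\label{sec:final}

Consider a cycle with any orientation. As in~\cite{KR}, we make it alternating by inserting arrows. Split each vertex with one incoming and one outgoing arrow into a sink, which receives the former, and a source, which emits the latter. Join the source to the sink by a new arrow. A representation $M$ extends to a representation $\widetilde M$ of the new quiver, with identity matrices on the new arrows.

\begin{corollary}\label{cor:orient}
For any representation $M$ of a cycle with any orientation, $I_M$ is generated by the polynomials of Theorem~\ref{thm:main} for $\widetilde M$, with the matrices of the new arrows set equal to the identity.
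\end{corollary}
\begin{proof}
Let $G'$ be the product of the general linear groups at the new sources. Its action identifies the open set where the new arrows are invertible with the product of $G'$ and the original representation space. The orbit of $\widetilde M$ corresponds to the product of $G'$ and the orbit of $M$. On this open set $I_{\widetilde M}$ is therefore the ideal of $G'\times\OO_M$, and its restriction to the fibre over $1\in G'$ is $I_M$.
\end{proof}

Orbit closures of cycles need not be normal, but the square-free initial ideal limits how normality can fail.

\begin{corollary}
Every orbit closure for a quiver of type $\widetilde A$ is seminormal. For the alternating orientation, $R/I_M$ and $R/\fa_M$ have the same depth and regularity. In particular, $\OO_M$ is then Cohen--Macaulay exactly when the complex of admissible sets is Cohen--Macaulay over $K$.
\end{corollary}
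\begin{proof}
By the proof of Corollary~\ref{cor:orient}, we may assume that the orientation is alternating. The Gr\"obner degeneration is a positively graded ring $C$ with a homogeneous nonzerodivisor $y$, such that $C/yC=R/\fa_M$ and $C_y\cong(R/I_M)[y^{\pm1}]$. Stanley--Reisner rings are seminormal. By Heitmann's theorem~\cite{Hei}, a Noetherian local ring is seminormal if its quotient by a nonzerodivisor in the maximal ideal is seminormal. The non-seminormal locus of $C$ is thus a closed cone missing the vertex, so it is empty. Hence $R/I_M$ is seminormal. The remaining claims follow from the theorem of Conca and Varbaro~\cite{CV} that passing to a square-free initial ideal preserves depth and regularity.
\end{proof}

Our generators are not minimal in general, and we do not treat the types $\widetilde D$ and $\widetilde E$. We close with two pencils that illustrate the theorem and its proof.

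\begin{example}
The pencil of Zwara~\cite{Zw} is
\[M=\begin{bmatrix}t&0&0\\s&0&0\\0&s&t\end{bmatrix}.\]
Its determinant vanishes and its $2\times2$ minors have no common factor. The two cascading matrices of the Introduction, with $k$ block rows and $k$ block columns respectively, have rank $2k+1$. So $I_M$ is generated by the four coefficients of $\det(sA+tB)$, the $6\times6$ minors of both matrices for $k=2$, and their $8\times8$ minors for $k=3$.
\end{example}

\begin{example}
Let $N=1$ and $m=n=4$, and let $M$ consist of a square-zero matrix of rank two and the identity. Then $r([0,3])=4$. Write $X_0=(a_{ij})$ and $X_1=(b_{ij})$, with columns $a_j$ and $b_j$. The window $[0,3]$ contains the chain $a_{11},a_{23},b_{31},b_{42},a_{23}$, and the leading term of the corresponding $5\times5$ minor is not square-free. The construction for lower windows replaces this minor by the quartic
\[\det(a_1,b_1,a_2,b_3)+\det(a_1,b_1,b_2,a_3)\in I_M,\]
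whose leading monomial is $a_{11}a_{23}b_{31}b_{42}$.
\end{example}

\end{document}
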